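# Complete stickiness and uniform regularity of nonlocal minimal surfaces for small $s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucur, Lombardini and Valdinoci proved that if the exterior datum occupies less than half of the space at infinity, then for small $s$ an $s$-minimal set in a connected $C^2$ domain is either empty or topologically dense there. We show that the second alternative never occurs. Complete stickiness holds in every bounded $C^{1,\gamma}$ open set, and we find its exact threshold, also in the critical case where the datum occupies half of the space at infinity. Among convex domains, $C^{1,\gamma}$ regularity is necessary. In arbitrary domains the minimizer is confined to a boundary layer whose width we determine up to a constant. Finally, for all exterior data, we prove clean-ball and $\varepsilon$-regularity estimates that are uniform as $s\to0$.

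## 1. Introduction

Let $n\ge2$, $\omega_n=\mathcal H^{n-1}(S^{n-1})$, $K_s(z)=|z|^{-n-s}$ and $L_s(A,B)=\int_A\int_BK_s(x-y)\,dy\,dx$. For a bounded open set $\Omega\subset\mathbb R^n$ and $0<s<1$, the fractional perimeter of [CRS] is
$$P_s(E,\Omega)=L_s(E\cap\Omega,E^c)+L_s(E\setminus\Omega,\Omega\setminus E).$$
A set $E$ is *$s$-minimal in $\Omega$ with datum $E_0=E\setminus\Omega$* if $P_s(E,\Omega)$ is finite and least among sets with that datum. It is then $s$-minimal in every open subset of $\Omega$.

Sets are identified up to null sets. We write $\operatorname{spt}E$ for the support of $\chi_E\,dx$, and set $\partial E=\operatorname{spt}E\cap\operatorname{spt}E^c$ and $u_E=\chi_{E^c}-\chi_E$. Following [DFPV, BLV], put
$$\overline\alpha(E_0)=\limsup_{s\to0}\ s\int_{E_0\setminus B_1}|y|^{-n-s}\,dy,$$
and write $\alpha(E_0)$ when the limit exists.

### 1.1 Previous results

Dipierro, Savin and Valdinoci [DSV] showed that in the unit disc, with a quadrant as datum, minimizers are empty for small $s$. The best general result I know is the following.

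**Theorem** ([BLV, Theorem 1.4]). *Let $\Omega$ be bounded, connected and $C^2$, and let $\overline\alpha(E_0)<\omega_n/2$. There are explicit $\delta_s\to0$ such that, for small $s$, every minimizer either is empty in $\Omega$ or meets every ball $B_{\delta_s}(x)\Subset\Omega$ in positive measure.*

The second alternative is excluded in [BLV, Theorem 1.7] under the extra assumption that $E_0$ misses a neighbourhood of some point of $\partial\Omega$. Remark 1.6 there notes that one could exclude it in general by controlling the clean-ball constant of [CRS] as $s\to0$. The case $\alpha(E_0)=\omega_n/2$ is left unclassified.

Bucur and Lombardini [BL] later treated graphs with obstacles. De Luca, Palatucci, Piccinini and Ponsiglione [DPPP] obtained the first-order $\Gamma$-expansion of $P_s$ at $s=0$, including the critical case. This identifies the $L^1$ limits of minimizers, but $L^1$ convergence implies neither exact emptiness nor convergence of boundaries.

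The clean-ball and flatness theorems of [CRS] have constants depending on $s$, and [CV] gives uniformity as $s\to1$. For $s\to0$, Tsiamis [T] proved uniform perimeter bounds, compactness and pinching theorems for stable cones, and flatness of minimizing cones in $\mathbb R^3$. Palatucci [Pal] proved that a singular cone in $\mathbb R^7$ is minimizing for small $s$.

### 1.2 New results

Let $u_0=\chi_{\Omega^c\setminus E_0}-\chi_{E_0}$. The parameter that governs stickiness is the *unnormalized* imbalance
$$\lambda_s=\int_{|y|>1}u_0(y)\,|y|^{-n-s}\,dy .$$
It satisfies $\liminf_{s\to0}s\lambda_s=\omega_n-2\overline\alpha(E_0)$. Thus the hypothesis of [BLV] says that $\lambda_s\ge c/s$ for small $s$. We need only that $\lambda_s$ exceed a constant.

For $0\le s<1$ and $x\in\Omega$, define the absolutely convergent integral
$$g_s(x)=\int u_0(y)\big(K_s(x-y)-\chi_{\{|y|>1\}}K_s(y)\big)\,dy.$$
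With infima over all $A\subset\Omega$ of positive measure, let
$$\Lambda_s^+=-\inf_A\frac{L_s(A,\Omega\setminus A)+\int_Ag_s}{|A|},\qquad 
\Lambda_s^-=\inf_A\frac{L_s(A,\Omega\setminus A)-\int_Ag_s}{|A|}.$$

**Theorem 1 (complete stickiness).** *Let $\Omega$ be a bounded open set of class $C^{1,\gamma}$, $0<\gamma\le1$, not necessarily connected. There is $C_\Omega=C(\Omega,\gamma)$ such that the following holds for every datum $E_0$.*

**(a)** *Let $0<s<\gamma$. If $\lambda_s>C_\Omega/(\gamma-s)$, the unique minimizer is $E_0$. If $\lambda_s<-C_\Omega/(\gamma-s)$, the unique minimizer is $E_0\cup\Omega$. In particular, if $\overline\alpha(E_0)<\omega_n/2$, then for all small $s$ the minimizer is empty in $\Omega$.*

**(b)** *We have $-C_\Omega/\gamma\le\Lambda_0^-\le\Lambda_0^+\le C_\Omega/\gamma$. Suppose $s_j\to0$ and $\lambda_{s_j}\to\lambda\in[-\infty,\infty]$. Then, for large $j$:*

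- *$E_0$ is the unique $s_j$-minimizer if $\lambda>\Lambda_0^+$, and is not a minimizer if $\lambda<\Lambda_0^+$;*
- *$E_0\cup\Omega$ is the unique $s_j$-minimizer if $\lambda<\Lambda_0^-$, and is not a minimizer if $\lambda>\Lambda_0^-$.*

Only the borderline values $\lambda=\Lambda_0^\pm$ are left undecided.

As an example, take $E_0=\{x_n>|x'|/\log(2+|x'|)\}\setminus\Omega$. It is critical: $\alpha(E_0)=\omega_n/2$. However, $\lambda_s\to+\infty$ because $\int^\infty dr/(r\log r)=\infty$. So complete stickiness holds in every bounded $C^{1,\gamma}$ set, wherever it is placed.

When $\lambda_s\ge0$, put
$$\rho_s=(1+s\lambda_s/\omega_n)^{-1/s}.$$
Since $s\lambda_s\le\omega_n$, we have $\rho_s\le2^{-\lambda_s/\omega_n}$. For bounded data, $\rho_s$ is comparable to $2^{-1/s}$.

**Theorem 2 (general domains).**

**(a)** *Let $\Omega$ be any bounded open set. There is $C=C(\Omega)$ such that, if $s\le\frac12$ and $\lambda_s\ge0$, every minimizer is empty in every ball $B_r(x)\subset\Omega$ with $r>C\rho_s$. Hence $E\cap\Omega\subset\{\operatorname{dist}(\cdot,\Omega^c)\le C\rho_s\}$.*

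**(b)** *This width is optimal. There are an open set $\Omega\subset B_1$ and $c>0$ such that, if $s<c$, $E_0\supset B_2\setminus\Omega$ and $\lambda_s\ge0$, then $E\cap\Omega$ contains a ball of radius $c\rho_s$ for every minimizer $E$.*

**(c)** *Let $\Omega\Subset B_R$ be open and convex. If $E_0=B_R\setminus\Omega$ is $s$-minimal in $\Omega$ for some $s\in(0,1)$, then $\Omega$ is of class $C^{1,s}$.*

By (a), when $\overline\alpha(E_0)<\omega_n/2$ the dense alternative occurs in no bounded open set. By (c) and Theorem 1, a bounded convex domain has complete stickiness for all such data **if and only if** it is $C^{1,\gamma}$ for some $\gamma>0$. In particular, Theorem 1 fails for cubes and for some $C^1$ domains.

The last theorem excludes wild interior oscillation for all data, including those with $\Lambda_0^-\le\lambda\le\Lambda_0^+$. Below, $B'_r$ denotes a ball in $\mathbb R^{n-1}$.

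**Theorem 3 (uniform regularity).**

**(a)** *There are $s_0,c>0$, depending only on $n$, with this property. If $s\le s_0$, $E$ is $s$-minimal in $B_1$ and $0\in\partial E$, then $E\cap B_1$ and $B_1\setminus E$ each contain a ball of radius $c$.*

**(b)** *For $\beta\in(0,1)$ there are $\varepsilon_0,C>0$, depending only on $n$ and $\beta$, with this property. If $s\le\varepsilon_0$, $E$ is $s$-minimal in $B_1$ and*
$$\{y_n<-\varepsilon_0\}\cap B_1\subset E\cap B_1\subset\{y_n<\varepsilon_0\},$$
*then in $B'_{1/2}\times(-\frac12,\frac12)$ the set $E$ is the subgraph of a function with $C^{1,\beta}$ norm at most $C$.*

**(c)** *Let $s_j\to0$ and let $E_j$ be $s_j$-minimal in a bounded open set $\Omega$, with arbitrary data. Along a subsequence, $E_j\to E_*$ in $L^1(\Omega)$, and $\partial E_j\to\partial E_*$ locally in $\Omega$ in the Hausdorff sense. There is a relatively closed set $\Sigma\subset\partial E_*\cap\Omega$ with*
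$$\mathcal H^{n-2}(\Sigma)=0$$
*such that, for each $\beta<1$, the boundaries converge as $C^{1,\beta}$ graphs near every point of $(\partial E_*\cap\Omega)\setminus\Sigma$.*

In the plane $\Sigma$ is empty. The cones of [Pal] show that it can be nonempty when $n=7$.

### 1.3 The Euler–Lagrange inequality

We use the following result [CRS, Theorem 5.1]. Suppose $P_s(E,U)<\infty$ and $P_s(E,U)\le P_s(E\cup A,U)$ for all $A\subset U$. If $x\in\partial E\cap U$ lies on the boundary of a ball contained in $E$, then
$$\liminf_{\delta\to0}\int_{|y-x|>\delta}u_E(y)K_s(x-y)\,dy\ge0.\tag{1}$$

## 2. Proof of Theorem 1

Write $L_\kappa$ for the interaction with kernel $\kappa$ in place of $K_s$. The next lemma uses a cut-off version of the level-set calibrations of Cabré [C] and Pagliari [Pag].

**Lemma 4.** *Let $\Omega$ be as in Theorem 1. There is $C=C(\Omega,\gamma)$ such that, for every radial kernel $\kappa\ge0$ vanishing outside $B_1$ and every $A\subset\Omega$,*
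$$L_\kappa(A,\Omega^c)\le L_\kappa(A,\Omega\setminus A)+C\,I(\kappa)\,|A|,\qquad I(\kappa):=\int\kappa(z)|z|^\gamma dz .$$

*Proof.* By monotone convergence we may assume that $\kappa$ is bounded. A partition of unity gives $\phi\in C^{1,\gamma}(\mathbb R^n)$ with $\Omega=\{\phi>0\}$ and $|\nabla\phi|\ge2c>0$ on $\partial\Omega$. Take a Lipschitz function $\eta:\mathbb R^n\to[0,1]$ equal to $1$ on $\partial\Omega$ and supported in $\{|\nabla\phi|\ge c\}$. Set
$$\zeta(x,y)=\eta(x)\eta(y)\operatorname{sgn}\big(\phi(x)-\phi(y)\big).$$
Then $\zeta$ is antisymmetric and $|\zeta|\le1$. If $x\in\Omega$ and $y\notin\Omega$, the segment $[x,y]$ meets $\partial\Omega$, so
$$\zeta(x,y)\ge1-C|x-y|.\tag{2}$$
Moreover,
$$\Big|\int_{S^{n-1}}\zeta(x,x+re)\,de\Big|\le Cr^\gamma\qquad(x\in\mathbb R^n,\ 0<r\le1).\tag{3}$$
To see this, assume $\eta(x)\neq0$. Replacing $\eta(x+re)$ by $\eta(x)$ costs at most $Cr$. The sign of $\phi(x)-\phi(x+re)$ equals the odd function $-\operatorname{sgn}(\nabla\phi(x)\cdot e)$ outside the band $\{|\nabla\phi(x)\cdot e|\le Cr^\gamma\}$. This band has measure at most $Cr^\gamma$, which proves (3).

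Using (3), then antisymmetry, then (2), we obtain
$$CI(\kappa)|A|\ge\int_A\int_{\mathbb R^n}\zeta\,\kappa(x-y)=\int_A\int_{A^c}\zeta\,\kappa(x-y)\ge L_\kappa(A,\Omega^c)-CI(\kappa)|A|-L_\kappa(A,\Omega\setminus A).\qquad\square$$

Split $K_s=\kappa_s+\ell_s$, where $\kappa_s=K_s\chi_{B_1}$. For $x$ in a bounded set and $0\le s\le1$,
$$\int|\ell_s(x-y)-\ell_s(y)|\,dy+\int|\partial_s\ell_s(x-y)-\partial_s\ell_s(y)|\,dy\le C.\tag{4}$$
Indeed, both integrands are bounded, and are $O(|y|^{-n-1}\log|y|)$ at infinity.

Let $0\le s<\gamma$, so that $I(\kappa_s)=\omega_n/(\gamma-s)$. For $s\le\gamma/2$, the kernel $\kappa_s-\kappa_0$ is nonnegative and $I(\kappa_s-\kappa_0)\le Cs$. Lemma 4 with $A=\Omega$, together with (4), gives
$$\|g_s\|_{L^1(\Omega)}\le \frac C{\gamma-s},\qquad g_s\to g_0\ \text{ in }L^1(\Omega)\text{ as }s\to0.\tag{5}$$
It also gives $L_s(\Omega,\Omega^c)<\infty$ when $s>0$.

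Put $F_s(A)=L_s(A,\Omega\setminus A)+\int_Ag_s$. Expanding the definition of $P_s$ yields, for $0<s<\gamma$ and $A\subset\Omega$,
$$P_s(E_0\cup A,\Omega)-P_s(E_0,\Omega)=F_s(A)+\lambda_s|A|.\tag{6}$$
So $E_0$ is the unique minimizer if $\lambda_s>\Lambda_s^+$, and is not a minimizer if $\lambda_s<\Lambda_s^+$.

Replacing $E_0$ by $\Omega^c\setminus E_0$ turns $(\lambda_s,g_s,\Lambda_s^+)$ into $(-\lambda_s,-g_s,-\Lambda_s^-)$. Testing with $A=\Omega$ gives $\Lambda_s^-\le\Lambda_s^+$. Theorem 1 therefore follows once we prove
$$\Lambda_s^+\le\frac{C_\Omega}{\gamma-s}\quad(0\le s<\gamma),\qquad\quad\lim_{s\to0}\Lambda_s^+=\Lambda_0^+.\tag{7}$$

**Upper bounds.** Write $F_s=Q_{\kappa_s}+R_s$, where
$$Q_\kappa(A)=L_\kappa(A,\Omega\setminus A)+\int_A\int u_0(y)\kappa(x-y)\,dy\,dx,$$
$$R_s(A)=L_{\ell_s}(A,\Omega\setminus A)+\int_A\int u_0(y)\big(\ell_s(x-y)-\ell_s(y)\big)\,dy\,dx.$$
By (4), $|R_s(A)|\le C|A|$ and $|R_s(A)-R_0(A)|\le Cs|A|$. Since $u_0\ge-\chi_{\Omega^c}$, Lemma 4 gives $Q_\kappa(A)\ge-CI(\kappa)|A|$. Taking $\kappa=\kappa_s$ proves the first part of (7).

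Taking $\kappa=\kappa_s-\kappa_0$ gives $F_s(A)\ge F_0(A)-Cs|A|$ for $s\le\gamma/2$. Hence $\Lambda_s^+\le\Lambda_0^++Cs$.

**Lower bound.** Let $\underline\Lambda=\liminf_{s\to0}\Lambda_s^+$, which is finite by (5) and the upper bound. For $\psi:\Omega\to[0,1]$, the layer-cake formula gives
$$F_s(\psi):=\frac12\iint_{\Omega\times\Omega}|\psi(x)-\psi(y)|K_s(x-y)+\int_\Omega\psi g_s=\int_0^1F_s(\{\psi>t\})\,dt\ge-\Lambda_s^+\int_\Omega\psi .$$
If $\psi$ is Lipschitz, then $F_s(\psi)\to F_0(\psi)$, so $F_0(\psi)\ge-\underline\Lambda\int_\Omega\psi$.

Now let $F_0(A)<\infty$, and let $\psi_\epsilon$ be mollifications of $\chi_A$. Consider the seminorm
$$[\psi]=\int\kappa_0(z)\,\|\psi(\cdot+z)-\psi\|_{L^1(\mathbb R^n)}\,dz.$$
We have $[\chi_A]\le2L_0(A,\Omega\setminus A)+2L_{\kappa_0}(\Omega,\Omega^c)<\infty$. The integrand of $[\psi_\epsilon-\chi_A]$ is at most twice that of $[\chi_A]$, so $[\psi_\epsilon-\chi_A]\to0$ by dominated convergence. Hence $F_0(\psi_\epsilon)\to F_0(A)$, and $F_0(A)\ge-\underline\Lambda|A|$. Thus $\Lambda_0^+\le\underline\Lambda$, which completes (7). $\square$

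## 3. Proof of Theorem 2

Define
$$T_E(x,r)=r^s\int_{|y-x|>r}u_E(y)K_s(x-y)\,dy.$$
Theorem 1(a) for the unit ball, after translation and scaling, gives the following.

**Lemma 5.** *There is $M=M(n)$ with this property. Let $s\le\frac12$ and let $E$ be $s$-minimal in $B_r(x)$. If $T_E(x,r)>M$, then $E\cap B_r(x)=\varnothing$. If $T_E(x,r)<-M$, then $B_r(x)\subset E$.*

**Proof of (a).** For $x\in\Omega$, estimate (4) gives $|T_E(x,1)-\lambda_s|\le C$. For $r\le1$ we use $u_E\ge-1$ on $B_1(x)\setminus B_r(x)$ and find
$$T_E(x,r)\ge r^s\lambda_s-\frac{\omega_n}s(1-r^s)-C=\frac{\omega_n}s\Big(\Big(\frac r{\rho_s}\Big)^s-1\Big)-C\ge\omega_n\log\frac r{\rho_s}-C.\tag{8}$$
This also holds for $1<r\le\operatorname{diam}\Omega$, with a larger $C$, because $(r^s-1)/s$ is then bounded. Lemma 5 applies as soon as $r>e^{(M+C)/\omega_n}\rho_s$. $\square$

**Proof of (b).** Let $x_i=2^{-i}e_1$, $r_i=4^{-i}$ and $\Omega=\bigcup_{i\ge2}B_{r_i}(x_i)$. For $i\ne j$, the ball $B_{r_i}(x_i)$ is at distance at least $2^{-i-2}$ from $x_j$. Hence
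$$\int_{\Omega\setminus B_{r_j}(x_j)}K_s(x_j-y)\,dy\le C\sum_i4^{-in}\,2^{i(n+1)}\le C.$$
Since $u_E=-1$ on $B_2\setminus\Omega$, the computation in (8) can be reversed:
$$T_E(x_j,r_j)\le\frac{\omega_n}s\big((r_j/\rho_s)^s-1\big)+C.$$
Fix $c_1\in(0,1)$ with $\omega_n\log c_1+C<-M-1$. For small $s$, the right side is less than $-M$ whenever $r_j\le c_1\rho_s$, and then $B_{r_j}(x_j)\subset E$. Since $\rho_s\le1$, the first such $j$ has $r_j\ge c_1\rho_s/16$. $\square$

**Proof of (c).** Here constants may depend on $s$, $\Omega$ and $R$. Since $B_R\setminus E_0=\Omega$, the set $E_0$ satisfies the hypotheses of (1) in $U=B_R$.

Let $x\in\partial\Omega$, and let $H=\{z:(z-x)\cdot\nu_x<0\}\supset\Omega$ be a supporting half-space, with $|\nu_x|=1$. By convexity, a small ball contained in $E_0$ touches $x$. We have
$$u_{E_0}=(2\chi_H-1)-2\chi_{H\setminus\Omega}+2\chi_{B_R^c},$$
and the first term is odd about $x$. So (1) gives
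$$\int_{H\setminus\Omega}K_s(x-z)\,dz\le\int_{B_R^c}K_s(x-z)\,dz\le C.$$
Consequently $|(H\setminus\Omega)\cap B_r(x)|\le Cr^{n+s}$ for all $r>0$.

Let $y\in\partial\Omega$ have a supporting outer normal $\nu_y$ making an angle $\vartheta$ with $\nu_x$. The wedge
$$V=\{z:(z-y)\cdot\nu_x<0<(z-y)\cdot\nu_y\}$$
is contained in $H\setminus\Omega$. For $r>|x-y|$ we have $B_r(y)\subset B_{2r}(x)$, and therefore
$$\frac{\vartheta}{2\pi}|B_r|=|V\cap B_r(y)|\le C(2r)^{n+s}.$$
Thus $\vartheta\le C|x-y|^s$. The supporting normal is unique at each point and $s$-Hölder continuous, so $\Omega$ is $C^{1,s}$. $\square$

## 4. Density estimates and clean balls

**Lemma 6.** *There are $s_0\in(0,\frac12]$ and $c>0$, depending only on $n$, such that, if $s\le s_0$ and $E$ is $s$-minimal in $B_r(x)$, then*
$$x\in\operatorname{spt}E\ \Rightarrow\ |E\cap B_r(x)|\ge cr^n,\qquad x\in\operatorname{spt}E^c\ \Rightarrow\ |B_r(x)\setminus E|\ge cr^n.\tag{9}$$

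*Proof.* If $B_{r/2}(x)$ misses $\partial E$, it lies in one phase and (9) is clear. Otherwise, after recentring and scaling, it suffices to treat $x=0\in\partial E$ and $r=1$.

Choose $\theta$ with $\omega_n\log(1/\theta)=3M+2$, and then $s_0$ with $\theta^{-s_0}\le2$. Both phases are present in $B_\theta$, so Lemma 5 gives $|T_E(0,\theta)|\le M$ and $|T_E(0,1)|\le M$. Therefore
$$\Big|\int_{B_1\setminus B_\theta}u_EK_s\Big|=\big|\theta^{-s}T_E(0,\theta)-T_E(0,1)\big|\le3M,\qquad\int_{B_1\setminus B_\theta}K_s\ge3M+2.$$
The integral of $K_s$ over each phase in the annulus is thus at least $1$. Each phase then has measure at least $\theta^{n+1}$. $\square$

The next lemma follows the translation argument of [SV, CSV]. The resulting uniform perimeter bound is already known from [T]. We include the proof because we also need the first inequality in (10).

**Lemma 7.** *Let $s\le\frac12$ and let $E$ be $s$-minimal in $B_4$. For $|e|=1$ and $0<t\le t_0(n)$, put*
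$$A_t^+=B_1\cap\big((E+te)\setminus E\big),\qquad A_t^-=B_1\cap\big(E\setminus(E+te)\big).$$
*Then, with $C=C(n)$,*
$$L_0(A_t^+,A_t^-)\le Ct^2,\qquad|A_t^+|+|A_t^-|\le Ct.\tag{10}$$
*In particular, the classical perimeter of $E$ in $B_1$ is at most $C$.*

*Proof.* First,
$$L_s(E\cap B_4,B_4\setminus E)\le C.\tag{11}$$
This is trivial if one phase is absent from $B_4$. Otherwise Theorem 1(a) with $\Omega=B_4$ gives $|\lambda_s|\le C$, and (11) follows from minimality, (6) and (5).

Take a cutoff $\eta\in C_c^\infty(B_3)$ with $\eta=1$ on $B_2$. For small $|t|$, let $\Psi_t(x)=x+t\eta(x)e$ and $E_t=\Psi_t(E)$. The Jacobian $J_t=1+t\,\partial_e\eta$ is affine in $t$. Write $P=P_s(\cdot,B_4)$. Then $P(E_t)$ is the integral of
$$K_s(\Psi_tx-\Psi_ty)\,J_t(x)J_t(y)$$
over $(E\times E^c)\setminus(B_4^c\times B_4^c)$.

If $x,y\in B_4$, the second $t$-derivative of this integrand is bounded by $CK_s(x-y)$. If one point lies outside $B_4$, the integrand depends on $t$ only when the other lies in $B_3$. In that case one Jacobian equals $1$ and the other is affine, so at least one derivative falls on $K_s$. The second derivative is then bounded by $C|x-y|^{-n-1}$, where $|x-y|\ge1$.

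By (11) we get $P(E_t)+P(E_{-t})-2P(E)\le Ct^2$. Since $P(E_{-t})\ge P(E)$, also $P(E_t)-P(E)\le Ct^2$. Now use the identity
$$P(E\cup E_t)+P(E\cap E_t)+2L_s(E_t\setminus E,E\setminus E_t)=P(E)+P(E_t).$$
By minimality, $L_s(E_t\setminus E,E\setminus E_t)\le Ct^2$. Since $E_t=E+te$ in $B_1$, the first inequality in (10) follows.

It implies $|A_t^+||A_t^-|\le Ct^2$. Also $\big||A_t^+|-|A_t^-|\big|\le|B_1\triangle(B_1-te)|\le Ct$. Together these give the second inequality. $\square$

**Proof of Theorem 3(a).** By Lemma 7, the perimeter of $E$ in $B_{1/4}$ is at most $C$. Let $\delta<1/16$. By (9) and the relative isoperimetric inequality, each $\delta$-ball centred on $\partial E\cap B_{1/8}$ carries perimeter at least $c\delta^{n-1}$. A maximal disjoint family of such balls thus has at most $C\delta^{1-n}$ members. Hence the $\delta$-neighbourhood of $\partial E\cap B_{1/8}$ has measure at most $C\delta$.

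By (9), each phase has measure at least $c$ in $B_{1/16}$. For a small $\delta=\delta(n)$, each phase therefore has a point of its support in $B_{1/16}$ at distance at least $\delta$ from $\partial E$. The $\delta$-ball about that point lies in that phase. $\square$

## 5. Uniform improvement of flatness

The compactness scheme of [CRS] gives $C^{1,\beta}$ estimates for $\beta<s$, a restriction that makes the tails integrable. We modify it in two ways. We estimate only the *derivatives* of the tail, and recover its size from the equation. We also replace the Harnack inequality by comparison with a half-harmonic function that blows up at the boundary.

Let $D=B'_{1/2}$ and
$$\mathcal L\psi(\xi)=\mathrm{p.v.}\int_{\mathbb R^{n-1}}\frac{\psi(\xi)-\psi(z)}{|\xi-z|^n}\,dz,$$
a positive multiple of $(-\Delta)^{1/2}$ in $\mathbb R^{n-1}$. We use two classical facts.

**(L1)** For $w\in L^\infty(\mathbb R^{n-1})$ and $q\in C^3(\overline D)$, there is a bounded function $v$, of class $C^2$ in $D$, with $\mathcal Lv=q$ in $D$ and $v=w$ outside $D$. It satisfies $\|v\|_{C^2(B'_{1/4})}\le C(\|w\|_\infty+\|q\|_{C^3})$. This follows from the Green and Poisson formulas [B] and interior estimates [RS].

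**(L2)** The integrable function $h(z)=(\frac14-|z|^2)^{-1/2}$ in $D$, extended by zero, satisfies $\mathcal Lh=0$ in $D$; see [Dy, Theorem 1] and [A].

Let $H_\nu=\{y\cdot\nu<0\}$ and $H=H_{e_n}$. Define $\Phi_E(r)\in[0,1]$ as the least $t\ge0$ for which some unit vector $\nu$ satisfies
$$(E\triangle H_\nu)\cap B_r\subset\{|y\cdot\nu|\le tr\}.$$

**Lemma 8.** *For $\beta\in(0,1)$ there are $\theta\in(0,\frac14]$ and $a_0>0$, depending only on $n$ and $\beta$, with this property. Let $s,a\in(0,a_0]$, let $E$ be $s$-minimal in $B_1$, and let $0\in\partial E$. If $\Phi_E(R)\le aR^\beta$ for all $R\ge1$, then $\Phi_E(\theta)\le a\theta^\beta$.*

*Proof.* Consider any sequence $E_j$ satisfying the hypotheses with $s_j,a_j\to0$. We show that, along a subsequence,
$$\limsup_j\Phi_{E_j}(\theta)/a_j\le C_*\theta\qquad\text{for all }\theta\in(0,\tfrac14],\tag{12}$$
where $C_*=C_*(n,\beta)$. Fixing $\theta$ with $C_*\theta<\theta^\beta$ then proves the lemma by contradiction.

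*Step 1: the tail.* Let $\nu_i$ be an optimal direction for $\Phi_{E_j}(2^i)$, and rotate so that $\nu_0=e_n$. The measure $|(H_\nu\triangle H_{\nu'})\cap B_R|$ is comparable to $|\nu-\nu'|R^n$. Hence $|\nu_{i+1}-\nu_i|\le Ca_j2^{i\beta}$, and summing gives
$$|(E_j\triangle H)\cap B_R|\le Ca_jR^{n+\beta}\qquad(R\ge1).$$
Put
$$f_j(x)=\int_{B_1^c}(\chi_{E_j}-\chi_H)(y)\,K_{s_j}(x-y)\,dy.$$
Since $\beta<1$, summation over dyadic annuli gives
$$|\nabla^mf_j|\le C_m\,a_j\quad\text{in }B_{3/4}\qquad(m\ge1).\tag{13}$$

Let $\widetilde E_j=(E_j\cap B_1)\cup(H\setminus B_1)$, so that $\widetilde E_j\triangle H\subset\{|y_n|\le a_j\}$. Define
$$w_j(z)=\frac1{a_j}\int_{\mathbb R}(\chi_{\widetilde E_j}-\chi_H)(z,\tau)\,d\tau.$$
Then $|w_j|\le1$, and we may assume $w_j\to w$ weakly-$*$ in $L^\infty(\mathbb R^{n-1})$.

Suppose a ball contained in $E_j^c$ touches $x\in\partial E_j\cap B_{3/4}$. Apply (1) to $E_j^c$. With $H^x=\{y_n<x_n\}$, the function $u_{H^x}$ is odd about $x$, so we obtain
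$$\limsup_{\delta\to0}\int_{|y-x|>\delta}(\chi_{H^x}-\chi_{\widetilde E_j})(y)\,K_{s_j}(x-y)\,dy\le f_j(x).\tag{14}$$

*Step 2: linearization.* Call $\varphi\in C^2(D)\cap L^1(D)$ *admissible* if $N=\{\varphi\le\varphi(0)+2\}$ is a compact subset of $D$. For such $\varphi$, put
$$t_j=\sup\{y_n/a_j-\varphi(y'):\ y\in\operatorname{spt}\widetilde E_j,\ y'\in D\}.$$
Then $-1-\varphi(0)\le t_j\le1-\min\varphi$. The supremum is attained at a point $x_j$ with $x_j'\in N$ and $|x_{j,n}|\le a_j$. For large $j$, this point lies in $\partial E_j\cap B_{3/4}$ and (14) applies to it.

We claim that, along any subsequence with $(x_j',t_j)\to(\xi,t)$,
$$\liminf_j\frac{f_j(x_j)}{a_j}\ge\mathcal L\big[(\varphi+t)\chi_D+w\chi_{D^c}\big](\xi).\tag{15}$$
We split the integral in (14) into the parts over $D\times\mathbb R$ and $D^c\times\mathbb R$.

Over $D\times\mathbb R$, replacing $\widetilde E_j$ by the subgraph of $a_j(\varphi+t_j)$ can only decrease the integral. Fix $0<\sigma<\operatorname{dist}(N,\partial D)$. In the cylinder $\{|y'-x_j'|<\sigma\}$, symmetry lets us replace $H^{x_j}$ by the tangent half-space of this subgraph at $x_j$. The integral then converges absolutely. Integrating in $y_n$, it equals
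$$\int_D\bigg[G_j\Big(a_j\frac{\varphi(x_j')-\varphi(z)}{|x_j'-z|}\Big)-\chi_{\{|z-x_j'|<\sigma\}}\,G_j\Big(a_j\frac{\nabla\varphi(x_j')\cdot(x_j'-z)}{|x_j'-z|}\Big)\bigg]\frac{dz}{|x_j'-z|^{n-1+s_j}},$$
where $G_j(\tau)=\int_0^\tau(1+p^2)^{-(n+s_j)/2}dp$.

The function $G_j$ is $1$-Lipschitz, and $G_j(a_j\tau)/a_j\to\tau$ locally uniformly. After division by $a_j$, the integrand is bounded by $C|z-x_j'|^{3/2-n}$ for $|z-x_j'|<\sigma$, and by $C(1+|\varphi(z)|)$ elsewhere. We translate by $x_j'$ in the first region and apply dominated convergence. The limit is
$$\mathrm{p.v.}\int_D\frac{\varphi(\xi)-\varphi(z)}{|\xi-z|^n}\,dz.$$

Over $D^c\times\mathbb R$, the integrand in (14) is supported in $\{|y_n|\le a_j\}$. There $K_{s_j}(x_j-y)\to|\xi-y'|^{-n}$ uniformly in $y_n$, with the majorant $C(1+|y'|)^{-n}\in L^1(\mathbb R^{n-1})$. After division by $a_j$, this part therefore equals
$$\int_{D^c}\frac{x_{j,n}/a_j-w_j(z)}{|\xi-z|^n}\,dz+o(1)\longrightarrow\int_{D^c}\frac{\varphi(\xi)+t-w(z)}{|\xi-z|^n}\,dz.$$
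Adding the two parts proves (15).

*Step 3: the size of the tail.* Take $\varphi(z)=32|z|^2$. Then $|\xi|\le\frac14$ and $|t|\le1$, so the right side of (15) is at least $-C(n)$. By (13), $\liminf f_j(0)/a_j\ge-C$.

The hypotheses are preserved when $E_j$ is replaced by the reflection of $E_j^c$ in $\{y_n=0\}$. This changes $w$ into $-w$, and $f_j(x)$ into $-f_j(x',-x_n)$. Hence also $\limsup f_j(0)/a_j\le C$.

By (13), a subsequence of $f_j/a_j$ converges in $C^3(B_{3/4})$ to some $f$ with $\|f\|_{C^3}\le C(n,\beta)$. Let $q=f(\cdot,0)$, and let $v$ be given by (L1) for $q$ and $w$. Then $\|v\|_{C^2(B'_{1/4})}\le C(n,\beta)$.

*Step 4: convergence to $v$.* For $\epsilon>0$, the function $\varphi=v+\epsilon h$ is admissible, because $v$ is bounded and $h\to\infty$ at $\partial D$. By (15) and (L2), every limit point $(\xi,t)$ satisfies
$$q(\xi)\ge\mathcal L[v+\epsilon h+t\chi_D](\xi)=q(\xi)+t\int_{D^c}|\xi-z|^{-n}dz.$$
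Thus $t\le0$, and so $\limsup t_j\le0$. Let $\epsilon\to0$, and repeat the argument for the reflected complements. We obtain, uniformly in $B_{1/4}$,
$$y_n\le a_j\big(v(y')+o(1)\big)\ \text{ on }\operatorname{spt}E_j,\qquad y_n\ge a_j\big(v(y')-o(1)\big)\ \text{ on }\operatorname{spt}E_j^c.$$
Since $0\in\partial E_j$, this forces $v(0)=0$. Hence $|v(z)-\nabla v(0)\cdot z|\le C_*|z|^2$ in $B'_{1/4}$. Choosing $\nu$ parallel to $(-a_j\nabla v(0),1)$ gives (12). $\square$

**Proof of Theorem 3(b).** Let $x\in\partial E\cap B_{3/4}$ and write $\Phi_x=\Phi_{E-x}$. Then $\Phi_x(r)\le2\varepsilon_0/r$ for $r\le\frac14$, with direction $e_n$. Fix a small $r_0\le\frac14$ with $(4r_0)^\beta\le a_0$. Since $\Phi_x\le1$, for $\varepsilon_0\le a_0$ small enough we have
$$\Phi_x(r)\le(4r)^\beta\tag{16}$$
for all $r\ge\theta r_0$.

Suppose (16) holds for all $r\ge\theta^mr_0$, where $m\ge1$. For $r\in[\theta^mr_0,\theta^{m-1}r_0]$, apply Lemma 8 to $(E-x)/r$ with $a=(4r)^\beta$. This gives (16) at $\theta r$. By induction, (16) holds for all $r>0$.

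As in Step 1, the directions at the scales $2^{-i}r_0$, starting from $e_n$, converge geometrically to a unit vector $\nu(x)$. They give $|\nu(x)-e_n|\le Cr_0^\beta\le\frac12$ and
$$\big(E\triangle(x+H_{\nu(x)})\big)\cap B_r(x)\subset\{y:|(y-x)\cdot\nu(x)|\le Cr^{1+\beta}\}\qquad(r\le r_0).$$
Applying this at two points $x,y\in\partial E\cap B_{3/4}$ with $r=2|x-y|\le r_0$, we get
$$|(y-x)\cdot\nu(x)|\le C|x-y|^{1+\beta},\qquad|\nu(x)-\nu(y)|\le C|x-y|^\beta.$$
Every vertical line over $B'_{1/2}$ meets $\partial E$ in $\{|y_n|\le\varepsilon_0\}$. For small $\varepsilon_0$, the first inequality shows that it does so only once. The two inequalities then give the $C^{1,\beta}$ bound for the resulting graph. $\square$

## 6. Proof of Theorem 3(c)

**Compactness.** By Lemma 7 and BV compactness, a subsequence converges in $L^1(\Omega)$ to a set $E_*$ of locally finite perimeter in $\Omega$.

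We use a standard consequence of density estimates. Suppose sets satisfying (9) with a common constant converge in $L^1_{\rm loc}$. Then the limit satisfies (9), and the supports of both phases and the boundaries converge locally in the Hausdorff sense. Indeed, (9) prevents points of a support from approaching a ball where that phase vanishes in the limit, and the converse inclusion follows from $L^1$ convergence. In particular, $\partial E_j\to\partial E_*$.

**The regular part.** Define
$$\Sigma=\Big\{x\in\partial E_*\cap\Omega:\ \liminf_{r\to0}\Phi_{E_*-x}(r)>0\Big\}.$$
Let $x\in(\partial E_*\cap\Omega)\setminus\Sigma$ and $\beta<\beta'<1$. Choose $r$ with $B_{2r}(x)\subset\Omega$ and $\Phi_{E_*-x}(2r)<\varepsilon_0(n,\beta')/4$. By convergence of supports, Theorem 3(b) applies to a fixed rotation of $(E_j-x)/r$ for all large $j$.

So near $x$ the boundaries are graphs bounded in $C^{1,\beta'}$, and they converge in $C^{1,\beta}$. In particular $\partial E_*$ is $C^1$ near $x$, which shows that $\Sigma$ is relatively closed.

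By covering and scaling, it remains to prove $\mathcal H^{n-2}(\Sigma\cap B_1)=0$ when $B_4\subset\Omega$.

**An integral bound for the normal.** Let $\mu$ be $\mathcal H^{n-1}$ restricted to the reduced boundary of $E_*$, and let $\nu$ be the outer normal. By Fatou's lemma, (10) holds for $E_*$.

Fix $e\in S^{n-1}$. Along a sequence $t\to0$, the measures $t^{-1}\chi_{A_t^\pm}\,dx$ converge weakly-$*$ in $B_1$ to measures $\mu^\pm\ge0$ with $\mu^+-\mu^-=(\nu\cdot e)\mu$. Thus $\mu^\pm\ge(\nu\cdot e)_\pm\,\mu$. By lower semicontinuity, (10) gives
$$\iint_{B_1\times B_1}\frac{(\nu(x)\cdot e)_+\,(\nu(y)\cdot e)_-}{|x-y|^n}\,d\mu(x)\,d\mu(y)\le C.$$
For unit vectors $p,p'$, let $W(p,p')=\int_{S^{n-1}}(p\cdot e)_+(p'\cdot e)_-\,de$. Integrating in $e$ shows that
$$m(S)=\int_S\int_{B_1}\frac{W(\nu(x),\nu(y))}{|x-y|^n}\,d\mu(y)\,d\mu(x)$$
is a finite measure on $B_1$. It vanishes on $\mathcal H^{n-1}$-null sets.

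The function $W$ is continuous. It is positive when $p\ne p'$, as one sees from directions $e$ near $(p-p')/|p-p'|$. By compactness, for every $\delta>0$ there is $C_\delta$ such that
$$|p-p'|\le\delta+C_\delta W(p,p').\tag{17}$$

**The exceptional set.** For $\tau>0$, let
$$Z_\tau=\Big\{x\in B_1:\ \limsup_{r\to0}r^{2-n}m(B_r(x))>\tau\Big\}.$$
The density theorem for Radon measures [AFP, Theorem 2.56] gives $\tau\,\mathcal H^{n-2}(Z_\tau)\le C\,m(Z_\tau)<\infty$. Hence $\mathcal H^{n-1}(Z_\tau)=0$, so $m(Z_\tau)=0$. The same inequality now gives $\mathcal H^{n-2}(Z_\tau)=0$. It suffices to show that $\Sigma\cap B_1\subset\bigcup_{i\ge1}Z_{1/i}$.

Let $x\in\partial E_*\cap B_1$ lie outside this union. Let $\mu_r$ and $\nu_r$ be the perimeter measure and normal of $E^r=(E_*-x)/r$. For small $r$, (9) and Lemma 7 give $c\le\mu_r(B_1)\le C$. Moreover,
$$\iint_{B_1\times B_1}W(\nu_r(y),\nu_r(z))\,d\mu_r(y)\,d\mu_r(z)\le2^nr^{2-n}m(B_r(x))\longrightarrow0.$$
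By (17), there are unit vectors $e_r$ with $\int_{B_1}|\nu_r-e_r|\,d\mu_r\to0$.

Along a sequence $r\to0$, we have $e_r\to e$ and $E^r\to F$ in $L^1(B_1)$. The distributional gradient of $\chi_F$ in $B_1$ is $-e$ times a nonnegative measure. Hence $\chi_F$ is a nonincreasing function of $y\cdot e$ there. By (9), $0\in\partial F$, so $F\cap B_1=H_e\cap B_1$. Convergence of supports gives $\Phi_{E^r}(\frac12)\to0$ along this sequence. Therefore $x\notin\Sigma$. $\square$
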